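# The Domino Problem and the Entropies of Subsystems inside a Multidimensional Subshift of Finite Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We fix a $\mathbb Z^d$-subshift of finite type $X$, with $d\ge2$, and study the Domino Problem and the possible entropies among its subsystems. If $X$ is block gluing and is not a single point, the theorems of Berger and of Hochman–Meyerovitch both hold inside $X$. Positive entropy is not sufficient for either of them. For arbitrary $X$ we find the optimal replacement of the second theorem: $X$ has an effective subsystem of entropy $t\,h(X)$ for every right-recursively enumerable $t\in[0,1]$, and for every possible value of $h(X)$ there is an example where no other entropy occurs. In particular, all the positive entropies of the sofic subsystems of $X$ can be forced to be Martin-Löf random.

## Introduction

Two theorems express the computational power of subshifts of finite type (SFTs) on $\mathbb Z^d$, $d\geq 2$. Berger [Be] proved that their emptiness is undecidable. Hochman and Meyerovitch [HM] proved that their entropies form the set $\Pi_1$ of non-negative right-recursively enumerable numbers.

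In both proofs the alphabet and the local rules are chosen freely. Esnay and Sablik [ES] asked what remains when an SFT $X$ is imposed and one may only add forbidden patterns.

- For which $X$ is the emptiness of the resulting SFT undecidable?
- For which $X$ do the resulting entropies fill $\Pi_1\cap[0,h(X)]$?

They studied the case where $X$ is two-dimensional and defined by horizontal constraints. For general $X$, Desai [De], following Quas and Trow [QT], had shown that these entropies are dense in $[0,h(X)]$; see [BMP] for amenable groups. Other decision problems with a subshift as parameter are studied in [CHP].

An SFT of positive entropy has points that can be modified independently at a positive density of places. One could therefore expect positive entropy to imply both properties. We show that it implies neither, and we determine what holds instead. The following results are valid for every $d\ge2$.

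- The subsystems of finite type of $X$ simulate all SFTs if and only if $X$ has a *minimal* subsystem of positive entropy. The Domino Problem inside $X$ is then undecidable (Theorem 2.3).
- If $X$ is block gluing, the entropies of its subsystems of finite type are exactly $\Pi_1\cap[0,h(X)]$ (Theorem 3.2).
- There are SFTs of arbitrarily large entropy inside which the Domino Problem is decidable, and whose subsystems of finite type all have entropies of the form $\frac1q\log m$ with $m,q$ integers (Theorem 4.1).
- Every SFT $X$ has an effective subsystem of entropy $t\,h(X)$ for each $t\in\Pi_1\cap[0,1]$. For every $h\in\Pi_1$, there is an SFT of entropy $h$ whose effective subsystems have no other entropies (Theorem 5.1).

The last result shows that the failure of the second property cannot be repaired by allowing sofic subsystems, or even recursively enumerable sets of rules. Finally, Section 6 answers in the negative a third question of [ES], on the entropies of sofic subshifts with a given projective subaction, and computes the supremum of these entropies.

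Several ideas come from earlier work. Turning a morphism into an embedding by rewriting boxes is due to Lightwood [Li], under a mixing assumption on the target; see also [Bl]. The use of a finite factor to place the boxes appears in [MP]. Restricting the fillings of the cells of a grid is the method of [De]. Arbitrarily large regions without freedom were used by Boyle, Pavlov and Schraudner [BPS] to build SFTs of large entropy in which every subsystem meets a fixed SFT of zero entropy. Section 6 uses the multi-choice shifts of [LMP].

## 1. Definitions

### 1.1 Symbolic dynamics

Throughout, $d\ge2$, logarithms are in base 2, distances are for the sup norm, and $Q_n=\{0,\dots,n-1\}^d$. For a subshift $X\subset\mathcal A^{\mathbb Z^d}$, let $N_X(n)$ be the number of its patterns on $Q_n$. Its entropy is
$$h(X)=\lim_n n^{-d}\log N_X(n)=\inf_n n^{-d}\log N_X(n).$$
By compactness, a decreasing sequence of nonempty subshifts satisfies
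$$h\Big(\bigcap_kY_k\Big)=\inf_k h(Y_k).\tag{1}$$

We write $X_{\mathcal F}$ for the subshift defined by the forbidden patterns $\mathcal F$. It is an SFT if $\mathcal F$ is finite, and *effective* if $\mathcal F$ is recursively enumerable. A *morphism* is a continuous map commuting with the shifts, and an *embedding* is an injective morphism. The image of an SFT under a morphism is *sofic*, hence effective. Its image under an embedding is an SFT.

A *subsystem* is a nonempty subshift contained in the given one. A point is *uniformly recurrent* if its orbit closure is minimal.

A subshift $X$ is *block gluing* if there is $g$ such that, for any $x,y\in X$ and any two cubes at distance more than $g$, some point of $X$ agrees with $x$ on the first cube and with $y$ on the second.

### 1.2 Constraints given by an SFT

For a nonempty SFT $X$, define
$$DP(X)=\{\langle\mathcal F\rangle:\mathcal F\text{ finite},\ X\cap X_{\mathcal F}\neq\emptyset\},$$
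$$E(X)=\{h(Y):Y\text{ is a subsystem of finite type of }X\}.$$
All the properties we study are conjugacy invariants. In the proofs of general statements we therefore assume that $X$ is nearest-neighbor.

### 1.3 Roots

Let $R_N$ be the finite SFT whose points are the cosets of $N\mathbb Z^d$. For a subshift $Y$, the *root* $Y^{[L]}$ consists of the configurations that carry a point of $Y$ on a coset of $L\mathbb Z^d$ and a new blank symbol elsewhere. Its entropy is $L^{-d}h(Y)$. If $Y=X_{\mathcal F}$ is an SFT, so is $Y^{[L]}$, with rules computable from $\mathcal F$.

### 1.4 Results used

- **[Be]** Nonemptiness of $\mathbb Z^d$-SFTs is complete among co-recursively enumerable problems. By the usual recoding, this holds on the alphabet $\{0,1\}$.
- **[HM]** The entropies of nonempty $\mathbb Z^d$-SFTs are exactly the elements of $\Pi_1$, that is, the non-negative limits of non-increasing computable sequences of rationals.
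- **[De]** $E(X)$ is dense in $[0,h(X)]$.
- **[Kr]** There are minimal $\mathbb Z^d$-subshifts of positive entropy.
- **Simulation theorem [AS, DRS].** If $T$ is a nonempty effective $\mathbb Z$-subshift, the configurations $(x_{u_1})_{u\in\mathbb Z^d}$ with $x\in T$ form a letter-to-letter factor of an SFT of zero entropy. The entropy statement is in [BBDT, Theorem 2.9] for $d=2$. For $d>2$, extend that SFT constantly in the other directions.

## 2. The Domino Problem inside a subshift of finite type

### 2.1 Technical lemmas on fillings

Let $X\subset\mathcal A^{\mathbb Z^d}$ be a nearest-neighbor SFT, $x\in X$, and $B$ a finite set of sites. A *filling* of $B$ in $x$ is a pattern $y|_B$, where $y\in X$ agrees with $x$ outside $B$. We order the fillings lexicographically and denote their number by $m(x,B)$.

The list of fillings depends only on the restriction of $x$ to the set $\partial B$ of outer nearest neighbors of $B$. Disjoint non-adjacent sets can be refilled independently. For a subsystem $Y\subset X$, put
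$$s(Y)=\liminf_n\ n^{-d}\min_{y\in Y}\log m(y,Q_n),$$
where fillings are always counted in $X$.

**Lemma 2.1.** *Let $Y$ be a subsystem of $X$.*

1. *For every $n$, some $y\in Y$ satisfies $m(y,Q_n)\ge N_Y(n)\,|\mathcal A|^{-2dn^{d-1}}$.*
2. *Let $p>n$. Suppose that for each $y\in Y$ there is a coset $\Lambda$ of $p\mathbb Z^d$ with $m(y,v+Q_n)\ge K$ for all $v\in\Lambda$. Then $s(Y)\ge p^{-d}\log K$.*

*Proof.* For the first point, extend each pattern of $Y$ on $Q_n$ to a point of $Y$, and apply the pigeonhole principle to the restrictions to $\partial Q_n$.

For the second, $Q_\ell$ contains at least $(\ell/p-2)^d$ of the cubes $v+Q_n$ when $\ell$ is large, and these cubes are pairwise non-adjacent. ∎

**Proposition 2.2.** *Let $Z$ be a nonempty subshift and $\psi:Z\to X$ a morphism with $h(Z)<s(\psi(Z))$. Then $Z\times R_N$ embeds in $X$ for some $N$.*

*Proof.* We first write a point of $Z$ in the cells of a grid, and then make the grid recognizable.

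*Step 1.* Choose $t$ with $h(Z)<t<s(\psi(Z))$. Choose $n$ so large that, with $p=n+1$,
$$N_Z(p)\le 2^{tp^d}\le m(y,Q_n)\qquad\text{for all }y\in\psi(Z).$$
Number the patterns of $Z$ on $Q_p$. For $(z,\Lambda)\in Z\times R_p$, start from $\psi(z)$. On each cube $v+Q_n$ with $v\in\Lambda$, put the filling whose rank is the number of $z|_{v+Q_p}$.

This defines a morphism $\Phi:Z\times R_p\to X$. The boundaries of the cubes are unchanged, so $\Phi(z,\Lambda)$ and $\Lambda$ determine $z$. By Lemma 2.1, the image $W$ of $\Phi$ satisfies
$$h(W)\le h(Z)<t\le s(W).$$
For every multiple $N$ of $p$, the map $(z,\Lambda)\mapsto(\Phi(z,\Lambda+p\mathbb Z^d),\Lambda)$ embeds $Z\times R_N$ in $W\times R_N$. It remains to embed $W\times R_N$ in $X$.

*Step 2.* Since $h(W)<s(W)$, we can choose $\ell$ and then $L$ such that, for all $w\in W$,
$$m(w,Q_\ell)>N_W(\ell),\qquad m(w,Q_L)\ge(2\ell)^dN_W(\ell)N_W(L).$$
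Put $D=4\ell+L$, and take a multiple $N$ of $p$ with $N>4D$. Call a site $u$ *foreign* in a configuration if the pattern on $u+Q_\ell$ does not appear in $W$.

Given $(w,\Lambda)\in W\times R_N$, put on each $v+Q_\ell$, $v\in\Lambda$, the first filling that does not appear in $W$. In the resulting point, each $v\in\Lambda$ is foreign, and every foreign site is at distance less than $\ell$ from $\Lambda$. Let $a(v)$ be the lexicographically least foreign site at distance less than $\ell$ from $v$, and let
$$B(v)=a(v)+3\ell e_1+Q_L.$$

The set $B(v)\cup\partial B(v)$ meets no cube $u+Q_\ell$ with $|u-v|<\ell$, and the current point still equals $w$ there. Using a fixed numbering of triples, put on $B(v)$ the filling whose rank encodes
$$\big(a(v)-v,\ w|_{v+Q_\ell},\ w|_{B(v)}\big).$$
Doing this for all $v\in\Lambda$ gives a point $x\in X$, and $(w,\Lambda)\mapsto x$ is a morphism.

The second modification leaves $a(v)$ foreign. The foreign sites it creates near $v$ have a larger first coordinate than $a(v)$, and all foreign sites of $x$ are within distance $D$ of $\Lambda$. Hence the sites $a(v)$ are exactly the foreign sites of $x$ that are lexicographically least among the foreign sites within distance $2D$ of them.

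Thus $x$ determines the boxes $B(v)$. The ranks of their fillings determine the triples, and so $\Lambda$ and $w$. ∎

### 2.2 Theorem of simulation

**Theorem 2.3.** *For a nonempty $\mathbb Z^d$-SFT $X$, the following are equivalent.*

1. *$X$ has a minimal subsystem of positive entropy.*
2. *Some uniformly recurrent point of $X$ differs from another point of $X$ on a finite nonempty set.*
3. *For every nonempty $\mathbb Z^d$-SFT $Y$, some subsystem of finite type of $X$ factors onto a root of $Y$.*

*When they hold, $DP(X)$ is complete among co-recursively enumerable problems, and $E(X)$ contains a non-computable number.*

*Proof.* (1)⇒(2) follows from Lemma 2.1(1), applied to the minimal subsystem.

(2)⇒(3). Let $x$ be uniformly recurrent with $m(x,B)\ge2$. For some $n$, the pattern $x|_{B\cup\partial B}$ occurs in every cube of side $n$ in $x$. Hence
$$X_1=\{y\in X:\ m(y,v+Q_n)\ge2\text{ for all }v\in\mathbb Z^d\}$$
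is a nonempty SFT. Put $\delta=\frac12(n+1)^{-d}$. By Desai's theorem, $X_1$ has a subsystem of finite type $X_2$ with $h(X_2)<\delta$. By Lemma 2.1, $s(X_2)\ge2\delta$.

Let $V$ be any nonempty SFT with $h(V)<\delta$. Proposition 2.2, applied to the projection $X_2\times V\to X_2$, embeds $X_2\times V\times R_N$ in $X$. Taking $V=Y^{[L]}$ with $L$ large proves (3).

This also shows that $E(X)$ contains $h(X_2)+t$ for all $t\in\Pi_1\cap[0,\delta)$. These numbers cannot all be computable.

(3)⇒(1). Take for $Y$ a full shift containing a minimal subshift $M$ of positive entropy. The root $M^{[L]}$ is minimal and has positive entropy. Any minimal subsystem of its preimage in $X$ factors onto it, and so has positive entropy.

Finally, assume (3). Fix a subsystem of finite type of $X$ and a factor map $\pi$ from it onto a root of the binary full shift. Given a finite set $\mathcal F$ of binary patterns, we can compute forbidden patterns for $\pi^{-1}\big(X_{\mathcal F}^{[L]}\big)$. This SFT is nonempty exactly when $X_{\mathcal F}$ is, so Berger's theorem gives hardness. By compactness, $DP(X)$ is co-recursively enumerable. ∎

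### 2.3 Some consequences

**Corollary 2.4.** *If $h(X)>0$ and uniformly recurrent points are dense in $X$, then $DP(X)$ is undecidable.*

*Proof.* By Lemma 2.1, the open set $\{x:m(x,Q_n)\ge2\}$ is nonempty for some $n$. ∎

*Remark.* If the conditions of Theorem 2.3 fail, every minimal subsystem lies in the subshift of points that admit no finite modification. This subshift has zero entropy by Lemma 2.1, and $DP(X)$ depends only on it.

## 3. Characterization of the possible entropies under block gluing

The proof of Theorem 2.3 gives entropies only up to the unknown term $h(X_2)$. A single direction of periodicity removes this term. No finite orbit is needed.

**Proposition 3.1.** *Let $Y$ be a subsystem of a nearest-neighbor SFT $X$, and suppose that all points of $Y$ have a common period $u\neq0$. Then $\Pi_1\cap[0,s(Y))\subset E(X)$.*

*Proof.* Let $t\in\Pi_1$ and $t<t'<s(Y)$. For large $n$, the SFT
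$$Z=\{x\in X:\ \sigma^ux=x,\ \ m(x,v+Q_n)\ge2^{t'(n+1)^d}\text{ for all }v\}$$
contains $Y$. It has zero entropy because of its period, and $s(Z)\ge t'$ by Lemma 2.1.

By [HM] there is an SFT $V$ of entropy $t$. By Proposition 2.2, $Z\times V\times R_N$ embeds in $X$. Its image is an SFT of entropy $t$. ∎

**Theorem 3.2.** *Let $X$ be a nonempty block gluing $\mathbb Z^d$-SFT. Then*
$$E(X)=\Pi_1\cap[0,h(X)].$$
*Moreover, $DP(X)$ is decidable if and only if $X$ is a single point.*

*Proof.* By compactness, any two points of $X$ can be glued along half-spaces $\{u_i\le c\}$ and $\{u_i>c+g\}$.

Fix $n$, and put $C=\{-1,\dots,n\}^d$ and $p=n+2+g$. We claim that any family $(w_v)_{v\in p\mathbb Z^d}$ of patterns of $X$ on $C$ appears in a single point, with $w_v$ on $v+C$.

We prove this for families indexed by $p\mathbb Z^i\times\{0\}^{d-i}$, by induction on $i$. Realize each slice $v_i=kp$ in some point. Glue finitely many of these points successively along hyperplanes orthogonal to $e_i$, and pass to a limit. This proves the claim. In particular, $h(X)>0$ as soon as $X$ has two points.

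By Lemma 2.1, there is a pattern $w$ of $X$ on $C$ in which $Q_n$ has at least $2^{h(X)n^d}|\mathcal A|^{-2dn^{d-1}}$ fillings. Let $x\in X$ carry $w$ at every $v\in p\mathbb Z^d$.

Glue $x$ on $\{u_d\le n\}$ to its translate by $pe_d$ on $\{u_d\ge p-1\}$. The result has the same content on the hyperplanes $u_d=-1$ and $u_d=p-1$. Since $X$ is nearest-neighbor, repeating the slab $-1\le u_d<p-1$ gives a point of $X$. This point has period $pe_d$ and still carries $w$ at every $v\in p\mathbb Z^d$.

Its orbit closure $Y_n$ satisfies
$$s(Y_n)\ \ge\ \frac{h(X)n^d-2dn^{d-1}\log|\mathcal A|}{(n+2+g)^d}\ \xrightarrow[n\to\infty]{}\ h(X).$$
Proposition 3.1 gives $\Pi_1\cap[0,h(X))\subset E(X)$. The value $h(X)$ is attained by $X$, and the reverse inclusion follows from [HM].

If $X$ has two points, then $s(Y_n)>0$ for large $n$. Any uniformly recurrent point of $Y_n$ then satisfies condition (2) of Theorem 2.3. If $X$ is a single point, $DP(X)$ is clearly decidable. ∎

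*Remark.* Proposition 3.1 also contains the entropy theorem of [ES]. Let the rows of $X$ be independent points of a one-dimensional SFT $H$. Take a vertex in a component of maximal entropy of the graph of $H$, and let all rows repeat the same long cycle through it. The rate $s$ of this finite orbit approaches $h(H)$ as the cycle gets longer.

## 4. Positive entropy with a decidable Domino Problem

**Theorem 4.1.** *For every integer $M\ge2$, there is a $\mathbb Z^d$-SFT $X$ of entropy $2^{-d}\log M$ such that every subsystem of finite type $Y\subset X$:*

1. *contains a finite orbit;*
2. *has entropy $\frac1q\log m$ for some integers $m,q\ge1$.*

*In particular, $DP(X)$ is decidable, and $\log(3/2)\notin E(X)$ however large $M$ is.*

### 4.1 The construction

We first define an SFT $S$, whose points we call *skeletons*.

For each direction $i$, a skeleton has a binary layer that depends only on $u_i$. It is thus a sequence $\omega^i\in\{0,1\}^{\mathbb Z}$, and we forbid $111$ and $010$ in it. The positions of its 1's are its *marks*. A *gap* is an interval $[a,a')$ between consecutive marks, and its length is $a'-a$.

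For each ordered pair $i\ne j$, there are two further layers $c\in\{0,1,2\}$ and $b\in\{0,1\}$, which depend only on $(x,y)=(u_i,u_j)$. In the following rules, marks refer to $\omega^i$ for $x$ and to $\omega^j$ for $y$.

**Comparison rules.**

- If $x$ is a mark, then $c(x,y)=0$.
- If $y$ is a mark and $x$ is not, then $c(x,y)=1$ when $x-1$ is a mark, and $c(x,y)=2$ otherwise.
- If neither is a mark, then $c(x,y)=c(x-1,y-1)$.
- If $x$ is not a mark, then $c(x,y)\ge c(x-1,y)$.

**Alternation rules.** If $y+1$ is not a mark, then $b(x,y)=0$. If $y+1$ is a mark, then:

- $(b(x-1,y),b(x,y))=(0,1)$ when $x+1$ is a mark and $c(x,y)=1$;
- $(b(x-1,y),b(x,y))=(1,0)$ when $x+1$ is a mark and $c(x,y)=2$;
- $b(x-1,y)=b(x,y)$ in all other cases.

Given the marks, the layers $c$ and $b$ on a square are determined by their values on its left and bottom sides. Hence $\log N_S(n)=O(n)$ and $h(S)=0$.

A site is *free* if all its coordinates are marks. The SFT $X$ is obtained from $S$ by writing an arbitrary symbol of $\{1,\dots,M\}$ on each free site and $0$ elsewhere.

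### 4.2 Structure of the skeletons

Call $\omega^i$ *regular* if its marks are unbounded in both directions. Call a point regular if all its sequences $\omega^i$ are. Let $\nu$ be the valuation on the 2-adic integers $\mathbb Z_2$. By digit $k$ we mean the coefficient of $2^k$.

**Lemma 4.2.** *Suppose that $\omega^i$ and $\omega^j$ are regular, with $i\ne j$.*

1. *If $\delta_i(x)$ is the distance from $x$ to the last mark of $\omega^i$ at or before $x$, then*
$$c(x,y)=\min\big(2,\max(0,\delta_i(x)-\delta_j(y))\big).$$
2. *The gaps of $\omega^i$ can be indexed consecutively by $\theta_i+\mathbb Z$, for some $\theta_i\in\mathbb Z_2\setminus\mathbb Z$, so that gap $t$ has length $1+\nu(t)$.*
3. *If $y$ is the last site of a gap of length $k$, then $b(x,y)$ is digit $k$ of the index of the last gap ending at or before $x$.*

*Conversely, these formulas define a skeleton for all $\theta_1,\dots,\theta_d\in\mathbb Z_2\setminus\mathbb Z$.*

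*Proof.* For (1), follow the diagonal down from $(x,y)$ until one coordinate is a mark.

For (2), let $P(k)$ be the statement: among the gaps of length at least $k$, those of length $k$ and those of length greater than $k$ alternate. The forbidden words $111$ and $010$ give $P(1)$.

Suppose that $P(1),\dots,P(k)$ hold for both sequences. Then $\omega^j$ has a gap of length $k$; let $y$ be its last site. If $x$ is the last site of a gap of length $\lambda$, then $c(x,y)=1$ exactly when $\lambda=k+1$, and $c(x,y)=2$ exactly when $\lambda>k+1$. The alternation rules on row $y$ give $P(k+1)$ for $\omega^i$. The pair $(j,i)$ gives it for $\omega^j$.

So for each $k$, the gaps of length greater than $k$ form one residue class modulo $2^k$. These nested classes define $\theta_i$. It is not an integer because every gap is finite.

For (3), consider the passage from $t-1$ to $t$. Digit $k$ changes from 0 to 1 if $\nu(t)=k$, changes from 1 to 0 if $\nu(t)>k$, and is otherwise unchanged. These are exactly the alternation rules. The same computations give the converse. ∎

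### 4.3 Finite orbits

*Proof of Theorem 4.1(1).* Take a uniformly recurrent point of $Y$. Each of its sequences $\omega^i$ either has no mark or is regular with bounded gaps. By Lemma 4.2(2), at most one is of the second kind. So there is a direction $i$ such that no $\omega^j$ with $j\ne i$ has a mark. In particular there is no free site.

We examine the remaining layers.

- For a pair of directions without marks, $b=0$ and $c$ is a monotone function of $x-y$. By uniform recurrence, $c$ is constant.
- If $\omega^i$ has marks, then for a pair $(i,j)$ we have $c=0$ and $b=0$.
- If $\omega^i$ has marks, then for a pair $(j,i)$ we have $c=2$, and $b$ depends only on $u_i$.

Thus the point depends only on $u_i$. The points of $Y$ with this property form a one-dimensional SFT. It is nonempty, so it has a periodic point.

This also decides $DP(X)$: the SFT $X\cap X_{\mathcal F}$ is nonempty exactly when one of $d$ one-dimensional SFTs, computable from $\mathcal F$, is nonempty. ∎

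### 4.4 Entropies

*Proof of Theorem 4.1(2).* Write $Y=X\cap X_{\mathcal F}$, with $\mathcal F$ a set of patterns on $Q_r$.

By Poincaré recurrence, an ergodic measure on $Y$ is carried either by the regular points or by the points without free sites. The latter form a subshift of zero entropy. By the variational principle, we may assume that $Y$ has a regular point, and it suffices to count the patterns of regular points.

*Islands.* Put $k=r+1$. In a regular skeleton, let $t=(t_1,\dots,t_d)$ be gap indices with $\nu(t_i)\ge k$ for all $i$. The *island* $I(t)$ consists of the free sites whose $i$-th coordinate begins one of the gaps $t_i+1,\dots,t_i+2^k$, for every $i$. The islands partition the free sites, and distinct islands are at distance at least $r+2$.

Let $J(t)$ be the bounding box of $I(t)$, enlarged by $r$ on every side. Its size does not depend on $t$. It contains no other free site, and it contains every translate of $Q_r$ that meets $I(t)$.

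The *type* of $I(t)$ is the pattern of the skeleton on $J(t)$. For a type $\tau$, let $a(\tau)$ be the number of ways to write symbols on its free sites without creating a pattern of $\mathcal F$. In a regular point of $Y$, these choices can be made independently on all islands.

*Frequencies of the types.* The positions of the marks in $J(t)$ do not depend on $t$. By Lemma 4.2, the type is determined by the following data:

- the numbers $\nu(t_i)$ and $\nu(t_i)-\nu(t_j)$, truncated to a range depending only on $r$;
- the digits of $t_i+s$, for $-1\le s<2^k$, at the positions $0,\dots,k$ and $\nu(t_j)+1$.

A finite automaton computes these data by reading the digits of $t_1,\dots,t_d$ in parallel, starting from digit 0. It halts one step after every $t_i$ has shown a digit 1.

If the digits from position $k$ onward are independent and uniform, the automaton halts almost surely. The probability $p(\tau)$ that it outputs $\tau$ is an absorption probability of a finite Markov chain with rational transitions. Hence $p(\tau)$ is rational.

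The proportion of residues of $t$ modulo $2^K$ on which the automaton has not halted tends to 0 as $K\to\infty$. Therefore, in a cubical array of consecutive islands, the proportion of type $\tau$ tends to $p(\tau)$ as the array grows, uniformly over all regular skeletons. In particular, every type with $p(\tau)>0$ occurs in the regular points of $Y$, and so has $a(\tau)\ge1$. Put
$$\lambda=2^{-(k+1)d}\sum_{p(\tau)>0}p(\tau)\log a(\tau).$$
This number has the form $\frac1q\log m$. We show that $h(Y)=\lambda$.

*Upper bound.* Any $2^K$ consecutive gaps have total length at least
$$\sum_{j=1}^Kj\,2^{K-j}+(K+1)=2^{K+1}-1.$$
So an interval of length $n$ contains at most $(\frac12+o(1))n$ marks, and the islands meeting $Q_n$ lie in an array of side $(2^{-k-1}+o(1))n$. The regular points of $Y$ therefore have at most $N_S(n+O(1))\,2^{(\lambda+o(1))n^d}$ patterns on $Q_n$. Thus $h(Y)\le\lambda$.

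*Lower bound.* Between two consecutive gaps of length greater than $K$ lie $2^K$ marks, in an interval of length less than $2^{K+1}$. So some cube of side $2^{K+1}$ contains an array of $2^{(K-k)d}$ islands. Refilling them gives
$$\log N_Y(2^{K+1})\ge(\lambda-o(1))\,2^{(K+1)d}.$$
Thus $h(Y)\geq\lambda$.

For $\mathcal F=\emptyset$ we have $a(\tau)=M^{2^{kd}}$, which gives $h(X)=2^{-d}\log M$. ∎

## 5. The possible entropies without mixing assumption

For a nonempty SFT $X$, let $E_{\mathrm{eff}}(X)$ be the set of entropies of its effective subsystems. It contains $E(X)$ and the entropies of the sofic subsystems. For $h\in\Pi_1$, put
$$\Pi_1(h)=\{th:\ t\in\Pi_1\cap[0,1]\}.$$

**Theorem 5.1.**

1. *Every nonempty $\mathbb Z^d$-SFT $X$ satisfies $E_{\mathrm{eff}}(X)\supset\Pi_1(h(X))$.*
2. *For every $h\in\Pi_1$, there is a $\mathbb Z^d$-SFT $X$ with $h(X)=h$ and $E_{\mathrm{eff}}(X)=\Pi_1(h)$.*

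### 5.1 Realization

*Proof of Theorem 5.1(1).* Let $(t_k)$ be a computable non-increasing sequence of rationals in $[0,1]$ with limit $t$.

Put $C_k=\{0,\dots,2^k\}^d$. Its *border* consists of the sites having a coordinate in $\{0,2^k\}$. For a pattern $\beta$ on the border, let $P(\beta)$ be the number of locally admissible patterns on $C_k$ that extend $\beta$.

*Selection.* By induction on $k$, for each $\beta$ with $P(\beta)\ge1$ we *select* exactly $\lceil P(\beta)^{t_k}\rceil$ of these patterns. For $k=0$ there is only one, and we select it.

The cube $C_{k+1}$ is the union of $2^d$ translates of $C_k$. They overlap only on their borders, and every pair of nearest neighbors of $C_{k+1}$ lies in one of them. Hence
$$P(\beta)=\sum_\gamma\prod_{i=1}^{2^d}P(\gamma_i).$$
Here $\gamma$ ranges over the extensions of $\beta$ to the union of the small borders for which the product is nonzero, and $\gamma_i$ is the restriction of $\gamma$ to the $i$-th small border.

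Consider the extensions of $\beta$ in which all $2^d$ small cubes carry selected patterns. Since $t_k\le1$, their number is
$$\sum_\gamma\prod_i\lceil P(\gamma_i)^{t_k}\rceil\ \ge\ \sum_\gamma\Big(\prod_iP(\gamma_i)\Big)^{t_k}\ \ge\ P(\beta)^{t_k}\ \ge\ P(\beta)^{t_{k+1}}.$$
We select the first $\lceil P(\beta)^{t_{k+1}}\rceil$ of them in lexicographic order. This procedure is computable.

*The subsystem.* Let $Y_k$ be the set of points of $X$ for which, on some coset $\Lambda$ of $2^k\mathbb Z^d$, all the cubes $v+C_k$ with $v\in\Lambda$ carry selected patterns. The $Y_k$ form a decreasing computable sequence of sofic subshifts. So $Y=\bigcap_kY_k$ is effective.

Let $P_k$ be the maximum of $P(\beta)$ over the border patterns of $C_k$ that appear in $X$. Every locally admissible extension of such a border appears in $X$. Hence
$$P_k\le N_X(2^k+1)\le|\mathcal A|^{2d(2^k+1)^{d-1}}P_k,$$
and $2^{-kd}\log P_k\to h(X)$.

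Counting the selected patterns that appear in $X$ gives
$$h(Y_k)\le2^{-kd}\log\Big(|\mathcal A|^{2d(2^k+1)^{d-1}}\lceil P_k^{t_k}\rceil\Big)\xrightarrow[k\to\infty]{}t\,h(X).$$

Conversely, let $K\ge k$, and take a point of $X$ whose border on $C_K$ attains $P_K$. Replace the interiors of all the cubes $v+C_K$, $v\in2^K\mathbb Z^d$, by arbitrary selected ones. The results lie in $Y_K\subset Y_k$, so $N_{Y_k}(2^K+1)\ge P_K^{\,t}$. Thus $Y_k$ is nonempty and $h(Y_k)\ge t\,h(X)$.

By (1), $h(Y)=t\,h(X)$. ∎

### 5.2 Optimality

The idea is to insert blank corridors at every scale. A subsystem cannot compensate for them, because its entropy per non-blank site can only decrease from one scale to the next.

*Proof of Theorem 5.1(2).* We may assume $h>0$. Fix an integer $\mu>h$ and a computable sequence of rationals $1=\rho_0>\rho_1>\cdots$ with limit $h/\mu$. Write $\rho_{k+1}/\rho_k=a_k/(a_k+b_k)$, with $a_k,b_k$ positive integers.

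Define words $B_k$, of length $\ell_k$, by
$$B_0=1,\qquad B_{k+1}=B_k^{\,a_k}\,0^{\,b_k\ell_k}.$$
The density of 1's in $B_k$ is $\rho_k$, and $\ell_k\to\infty$.

Let $T$ be the set of bi-infinite sequences that are, for every $k$, concatenations of the words $B_k$ and $0^{\ell_k}$. It is the intersection of a decreasing computable sequence of sofic subshifts, so it is effective. By compactness, every $B_k$ appears in $T$.

Let $S$ be an SFT of zero entropy given by the simulation theorem for $T$. Define $X$ by adding a layer to $S$. This layer carries an arbitrary symbol of $\{1,\dots,2^\mu\}$ over the sites that project to 1, and the symbol 0 elsewhere.

Let $Y$ be an effective subsystem of $X$, and let $Y'$ be its projection on the new layer. Since $Y\subset S\times Y'$ and $h(S)=0$, we have $h(Y)=h(Y')$.

Say that a pattern on $Q_{\ell_k}$ is *of level $k$* if, along every line in direction $e_1$, its nonzero symbols are exactly at the 1's of $B_k$. Such a pattern has $f_k=\rho_k\ell_k^d$ nonzero symbols. Let $c_k$ be the number of patterns of level $k$ in $Y'$, or 1 if there is none, and put
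$$t_k=\frac{\log c_k}{\mu f_k}\in[0,1].$$

A pattern of level $k+1$ consists of $f_{k+1}/f_k$ patterns of level $k$ in fixed positions, together with blank cubes. Hence $c_{k+1}\le c_k^{f_{k+1}/f_k}$, that is, $t_{k+1}\le t_k$.

Since $Y$ is effective, the patterns that do not appear in $Y'$ can be enumerated. So $c_k$ can be approximated from above, uniformly in $k$. It follows that $t=\inf_kt_k$ belongs to $\Pi_1\cap[0,1]$.

Every point of $Y'$ is tiled by a grid of cubes of side $\ell_k$, each of which is blank or of level $k$. Therefore
$$h(Y')\ \le\ \ell_k^{-d}\log(c_k+1)\ \le\ \ell_k^{-d}\log\big(N_{Y'}(\ell_k)+1\big).$$
The last term tends to $h(Y')$. Hence
$$h(Y)=\lim_k\ell_k^{-d}\log c_k=\lim_k\mu\rho_kt_k=th.$$

For $Y=X$, every $t_k$ equals 1, so $h(X)=h$. We have proved $E_{\mathrm{eff}}(X)\subset\Pi_1(h)$, and part (1) gives equality. ∎

### 5.3 Some consequences

**Corollary 5.2.** *Let $h\in\Pi_1$ be positive.*

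1. *If $h$ is computable, every SFT $X$ of entropy $h$ satisfies $E_{\mathrm{eff}}(X)=\Pi_1\cap[0,h]$.*
2. *If $h$ is not computable, some SFT of entropy $h$ has no effective subsystem of positive computable entropy.*
3. *If $h$ is Martin-Löf random, there is an SFT $X$ of entropy $h$ such that all positive elements of $E_{\mathrm{eff}}(X)$ are Martin-Löf random.*

*Moreover, for every real $\alpha>0$, there are SFTs of arbitrarily large entropy with no effective subsystem of entropy $\alpha$.*

*Proof.* If $h$ is computable, then $\Pi_1(h)=\Pi_1\cap[0,h]$. Entropies of effective subshifts lie in $\Pi_1$, so this gives (1).

For the other statements we use the SFT of Theorem 5.1(2). Suppose that $th>0$ is computable, with $t\in\Pi_1$. Then $h=(th)/t$ can be approximated from below, and so is computable. This gives (2).

For (3), let $t_n\downarrow t>0$ and $h_n\downarrow h$ be computable rational approximations. Then
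$$h_n-h\le t^{-1}(t_nh_n-th).$$
So $-h$ is Solovay reducible to $-th$, and Martin-Löf randomness passes upward under this reducibility [DH].

Finally, let $\alpha>0$; we may assume $\alpha\in\Pi_1$. If $\alpha$ is computable, apply (2). Otherwise take $h=N\alpha^2$ with $N$ a large integer. If $\alpha\in\Pi_1(h)$, then $1/(N\alpha)\in\Pi_1$, and $\alpha$ would be computable. ∎

*Remark.* Statement (3) applies to $h=1-\Omega$, where $\Omega$ is Chaitin's constant. By Theorem 4.1, the subsystems in Theorem 5.1(1) cannot in general be chosen of finite type. We do not know whether they can be chosen sofic.

## 6. Entropies of sofic subshifts with a given projective subaction

Let $H\subset\mathcal A^{\mathbb Z}$ be a nonempty effective subshift. A $\mathbb Z^2$-subshift has *projective subaction* $H$ if the set of its rows is $H$. It is asked in [ES] whether every number in $\Pi_1\cap[0,h(H)]$ is the entropy of a sofic subshift with projective subaction $H$.

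Let $\widehat H_n$ be the set of sequences $(L_a)_{a\in\mathbb Z}$ of nonempty subsets of $\mathcal A^n$ such that every concatenation $\cdots w_{-1}w_0w_1\cdots$ with $w_a\in L_a$ belongs to $H$. It is an effective subshift. Put
$$K_n(m)=\max_{L\in\widehat H_n}\prod_{a=0}^{m-1}|L_a|,\qquad\eta_n=\lim_m\frac{\log K_n(m)}{nm},\qquad\eta(H)=\sup_n\eta_n.$$
The limit exists by submultiplicativity. The number $\eta_1$ is the independence entropy of [LMP].

**Theorem 6.1.** *The entropies of the sofic $\mathbb Z^2$-subshifts with projective subaction $H$ form a dense subset of $[0,\eta(H)]$. There is an effective $H$ with $h(H)\ge\frac12$ and $\eta(H)=0$.*

*Proof.* *Upper bound.* Let $Y$ have its rows in $H$. Write $Y=\pi(X)$, where $X$ is a nearest-neighbor SFT on an alphabet $\mathcal B$ and $\pi$ is letter-to-letter.

Fix a point of $X$ on the grid of sites having a coordinate in $n\mathbb Z$. The cells of this grid can be refilled independently. For a row $y$, let $L^y_a$ be the set of words that can then appear, after applying $\pi$, on $[na,na+n)\times\{y\}$. By independence, $(L_a^y)_a\in\widehat H_n$.

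Summing over the contents of the grid in $[0,nm]^2$ gives
$$N_Y(nm)\le|\mathcal B|^{2(m+1)(nm+1)}K_n(m)^{nm}.$$
Hence $h(Y)\le\eta_n+\frac2n\log|\mathcal B|$ for every $n$, and so $h(Y)\le\eta(H)$.

*Density.* Apply the simulation theorem to the root $\widehat H_n^{[n]}$, so that the columns carry a sequence $L\in\widehat H_n$. Add a layer in which each row is a concatenation of words chosen in the sets $L_a$. Mark periodically a rational proportion $q$ of the rows, and require every unmarked row of the new layer to equal the row below it. These are local rules.

The projection on the new layer is sofic. Its projective subaction is $H$, because the sets $L_a$ may be singletons. A square of side $nm$ sees only $2^{O(m)}$ patterns of $L$ and of the marking, so the entropy is $q\eta_n$. These numbers are dense in $[0,\eta(H)]$.

*The example.* A point of the Thue–Morse subshift has, for every $j$, a unique and locally recognizable decomposition into blocks of length $2^j$. The two possible blocks differ at every position.

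Let $H$ consist of the pairs $(x,z)$, with $x$ in the Thue–Morse subshift and $z\in(\mathbb Z/2\mathbb Z)^{\mathbb Z}$, that satisfy the following condition for each $k\ge1$. On every block of $x$ of length $2^{2k+1}$, the $2^{k+1}$ consecutive pieces of $z$ of length $2^k$ have sum zero.

This subshift is effective. The linear equations have total density $\sum_{k\ge1}2^{-k-1}=\frac12$. Imposing finitely many levels therefore leaves entropy at least $\frac12$, and (1) gives $h(H)\ge\frac12$.

Suppose that two points of $H$ differ at finitely many sites. They have the same decompositions into blocks, and hence the same first layer. If their second layers differ, choose $k$ with $2^k$ larger than the diameter of the set where they do. Some equation of level $k$ then involves exactly one site of this set, which is impossible.

So the two points are equal. Every set $L_a$ in a point of $\widehat H_n$ is therefore a singleton, and $\eta(H)=0$. ∎
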